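\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Hall}{\mathcal{H}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\sss}{\mathsf{s}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rank}{rank}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
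\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Tuples of infinite random matrices over a finite field]{Law of Large Numbers and Rigidity for Tuples of Infinite Random Matrices over a Finite Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conjugation-invariant probability measures on infinite triangular matrices over a finite field correspond to nonnegative specializations of the classical Hall algebra. Their classification was conjectured by Kerov and proved by Matveev, and their Law of Large Numbers is due to Bufetov--Petrov and Gorin. These results depend on the Jordan normal form. Several matrices have no such normal form under simultaneous conjugation.

We prove a Law of Large Numbers for every conjugation-invariant measure on $d$-tuples of infinite strictly triangular matrices which is stationary and ergodic under the shift along the diagonal. If all products of some fixed length vanish, we classify these measures completely: one of the matrices has one of Kerov's distributions, and the others are nonrandom polynomials in it.

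More generally, we solve Kerov's problem for the Hall algebra of an arbitrary finite ring, whatever its representation type. Every nonnegative specialization comes from a principal ideal quotient of the ring and is given by Hall--Littlewood functions. Consequently, Hall--Littlewood measures describe all local limits of uniformly random composition series of large modules over a finite ring. The proofs rest on an entropy inequality and the analysis of its equality case.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The results are stated for matrices in \S\S\ref{sub:tuples}--\ref{sub:LLN}, and for general finite rings in \S\ref{sub:rings}. The method and its relation to earlier work are discussed in \S\ref{sub:method}.

\subsection{Tuples of infinite random matrices}\label{sub:tuples}

Let $\n$ be the compact space of infinite strictly upper triangular matrices over the finite field $\F_q$. For a tuple $X=(X_1,\ldots,X_d)\in\n^d$, write $X^{(n)}$ for the tuple of its upper left $n\times n$ corners. The \emph{shift} on $\n^d$ deletes the first row and the first column of each matrix.

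\begin{definition}\label{def:central}
A probability measure on $\n^d$ is \emph{central} if, for every $n$ and every tuple $Y$ of strictly upper triangular $n\times n$ matrices, the probability of $\{X^{(n)}=Y\}$ depends only on the class of $Y$ under simultaneous conjugation by $GL(n,\F_q)$. It is \emph{stationary} if it is preserved by the shift. The word \emph{ergodic} will always refer to the shift.
\end{definition}

For $d=1$, central measures arose in the asymptotic representation theory of $GL(n,\F_q)$ \cite{VK07}, \cite{GKV14}. Kerov \cite{Ker92} conjectured, and Matveev \cite{Mat19} proved, that the extreme ones form an explicit family $\rho^{\al;\be;\ga}$ indexed by
\[
\al_1\ge\al_2\ge\ldots\ge0,\qquad \be_1\ge\be_2\ge\ldots\ge0,\qquad \ga\ge0,\qquad \sum_i\al_i+\sum_i\be_i+\ga=1 .
\]
The Young diagram formed by the Jordan blocks of $X^{(n)}$ has rows $\al_in+o(n)$ and columns $\be_in+o(n)$. This was shown by Borodin \cite{Bor99} for the uniform measure, by Bufetov and Petrov \cite{BP15} for $\ga=0$, and by Gorin \cite{Gor26} in general.\footnote{We normalize the parameters as in \cite{Gor26}. Our $\be_i$ and $\ga$ are those of \cite{BP15} divided by $1-q^{-1}$.} Each $\rho^{\al;\be;\ga}$ is stationary and ergodic (see \S\ref{sub:series} and \S\ref{sub:dictionary}). Hence for $d=1$ the extreme central measures are exactly the ergodic stationary central measures.

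We study the latter class for arbitrary $d$. There are no Young diagrams to work with: the classification of tuples up to conjugation is wild for two commuting nilpotent matrices \cite{GP69}, and also for three matrices all of whose products vanish.

\subsection{Law of Large Numbers and rigidity}\label{sub:LLN}

Consider all products of $i$ factors taken from $X^{(n)}_1,\ldots,X^{(n)}_d$. Let $K_i(n)\subseteq\F_q^n$ be the intersection of their kernels, and let $L_i(n)\subseteq\F_q^n$ be the sum of their images. For one matrix, $\dim K_i(n)$ and $\operatorname{codim}L_i(n)$ both equal the number of boxes in the first $i$ columns of the Young diagram. For a general tuple these two numbers differ, and neither is concave in $i$.

\begin{theorem}\label{thm:matrices}
Let $X$ be distributed according to an ergodic stationary central measure on $\n^d$. There exist nonrandom numbers $\be_1\ge\be_2\ge\ldots\ge0$ with $\sum_i\be_i\le1$, an index $j$, and power series $G_1,\ldots,G_d\in x\F_q[[x]]$ with $G_j(x)=x$, such that the following holds almost surely.
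\begin{enumerate}[\rm(1)]
\item For every $i$,
\[
\lim_{n\to\infty}\frac{\dim K_i(n)}{n}=\lim_{n\to\infty}\frac{\operatorname{codim}L_i(n)}{n}=\be_1+\ldots+\be_i .
\]
\item For every $i$ and $l$, the restriction of $X^{(n)}_l-G_l(X^{(n)}_j)$ to $K_i(n)$ has rank $o(n)$.
\item If $\sum_i\be_i=1$, then $X_l=G_l(X_j)$ for all $l$, and $X_j$ has distribution $\rho^{0;\be;0}$.
\end{enumerate}
\end{theorem}

Conversely, every tuple of the form described in (3) has an ergodic stationary central distribution. If all products of $k$ of the matrices vanish, then $K_k(n)=\F_q^n$, and (3) applies with $\be_1+\ldots+\be_k=1$. Thus we obtain a complete classification for tuples of bounded nilpotency class. In particular, such matrices commute almost surely.

\begin{remark}\label{rmk:sharp}
The hypothesis in (3) cannot be removed. Given a word $w\in\{1,2\}^{\infty}$, let $X_l$ have ones at the positions $(i,i+1)$ with $w_i=l$, and zeros elsewhere. Each corner of $(X_1,X_2)$ has only one invariant complete flag. So conjugation by a Haar-random invertible upper triangular matrix produces a central measure, from which $w$ can be recovered. In this way every stationary binary process gives a stationary central measure on $\n^2$. In \S\ref{sub:node} we show that the conclusion of (3) can fail even for commuting matrices with independent diagonal blocks.
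\end{remark}

\subsection{Kerov's problem for finite rings}\label{sub:rings}

Let $R$ be a finite ring with unit. Its \emph{Hall algebra} $\Hall(R)$ \cite{Rin90} has a real basis $u_M$ indexed by the isomorphism classes of finite left $R$-modules, and the associative product
\begin{equation}\label{Hall}
u_Bu_A=\sum_M F^M_{B,A}\,u_M,\qquad F^M_{B,A}:=\#\{L\subseteq M\colon L\cong A,\ M/L\cong B\}.
\end{equation}
A \emph{nonnegative specialization} is a unital algebra homomorphism $\chi\colon\Hall(R)\to\R$ such that $\chi(M):=\chi(u_M)\ge0$ for all $M$. It is \emph{normalized} if its values on the simple modules add up to $1$. Every nonnegative specialization can be normalized by a rescaling, except the one that vanishes on all $M\ne0$. Kerov's conjecture is the classification of such homomorphisms when $R$ is replaced by $\F_q[[x]]$.

A normalized nonnegative specialization defines a random infinite composition series $0=M_0\subset M_1\subset\ldots$, in which each composition series of a module $M$ has weight $\chi(M)$. Central and stationary measures make sense in this setting, see \S\ref{sub:series}.

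A finite \emph{chain ring} is a finite local ring $O$ whose maximal ideal has the form $O\pi=\pi O$, for example $\F_q[x]/(x^k)$ or $\mathbb Z/p^k$. Modules over $O$, or over a matrix ring over $O$, are classified by partitions. Let $P_\la(\al;\be;\ga\mid t)$ be the specialized Hall--Littlewood function of \S\ref{sub:HL}, and let $n(\la)=\sum_i(i-1)\la_i$.

\begin{theorem}\label{thm:rings}
Let $R$ be any finite ring. Consider the following data:
\begin{enumerate}[$\bullet$]
\item a two-sided ideal $N$ such that $R/N$ is a product of matrix rings over chain rings $O_a$; denote by $k_a$ the length of $O_a$ and by $q_a$ the size of its residue field;
\item numbers $\be^a_1\ge\ldots\ge\be^a_{k_a}>0$ with $\sum_{a,i}\be^a_i=1$.
\end{enumerate}
Put $\chi(M)=0$ if $NM\ne0$. If $NM=0$ and the components of $M$ have types $\la^a$, put
\begin{equation}\label{Kerov}
\chi(M)=\prod_a q_a^{-n(\la^a)}P_{\la^a}(0;\be^a;0\mid q_a^{-1}).
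\end{equation}
This is a bijection from the set of data onto the set of normalized nonnegative specializations of $\Hall(R)$. The corresponding measures are all the ergodic stationary central measures for $R$.
\end{theorem}

We call these measures \emph{Kerov measures}. They form finitely many finite-dimensional families. Theorem \ref{thm:rings} covers all finite-dimensional algebras over finite fields, including modular group algebras. It also yields a statement about individual modules, with no stationarity assumption.

\begin{corollary}[Universality]\label{cor:univ}
Let $R$ be a finite ring, $k\ge1$ and $\varepsilon>0$. There is $n_0$ with the following property. Take any $R$-module $M$ of length $n\ge n_0$, a uniformly random composition series $(M_i)$ of $M$, and an independent uniform $m\in\{0,\ldots,n-k\}$. Then the isomorphism class of $M_{m+k}/M_m$, together with its induced composition series, is within total variation distance $\varepsilon$ of the first $k$ steps of a mixture of Kerov measures.
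\end{corollary}

We do not classify central measures that are not stationary. For finite rings we expect them to be finite perturbations of the stationary ones.

\begin{conjecture}
For every extreme central measure over a finite ring there is an ideal $N$ as in Theorem \ref{thm:rings} such that the length of $NM_n$ is almost surely bounded.
\end{conjecture}

\subsection{Entropy of composition series}\label{sub:method}

Let $f(M)$ be the number of composition series of $M$. Our main tool is a two-sided estimate of
\[
c:=\limsup_{n\to\infty}\frac{2\E\log f(M_n)}{n^2}.
\]
Let us describe it for matrices. A maximal chain of two-sided ideals in the algebra generated by $d$ variables gives two filtrations of $M_n$, one by images and one by kernels. Let $\rr_k$ and $\sss_k$ be the limiting proportions of their layers. Refining either filtration gives many composition series, and this bounds $c$ from below. On the other hand, centrality and stationarity allow one to express the growth of $\E\log f(M_n)$ through the entropy of a random submodule. This entropy is controlled by a number of homomorphisms, which we count using both filtrations. The outcome is
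\begin{equation}\label{sandwich_intro}
\max\Big(\sum_k\rr_k^2,\ \sum_k\sss_k^2\Big)\le\frac{c}{\log q}\le\sum_k\rr_k\sss_k .
\end{equation}
So equality holds throughout, for every chain of ideals. We then show that this is possible only over a chain ring.

\begin{remark}[One matrix]
The randomized insertion of \cite{BP15} and the arguments of \cite{Mat19} and \cite{Gor26} use branching and Pieri rules for symmetric functions, which have no counterpart for tuples. Our argument reduces the general problem to the setting of those papers. We use the theorems of Matveev and Gorin at the last step, and we do not reprove them. A different extension of Kerov's problem, to one matrix over finite unitary groups, was introduced by Cuenca and Olshanski \cite{CO22}.
\end{remark}

\begin{remark}[Sources of the method]
For one nilpotent $n\times n$ matrix, the dimension of the centralizer equals $n$ plus twice the dimension of the variety of invariant flags, see Spaltenstein \cite{Spa76}. Inequality \eqref{sandwich_intro} can be viewed as what remains of this identity for tuples, cf.\ Remark \ref{rmk:End}. The use of entropy in boundary problems is classical for random walks on groups \cite{KV83}. Lemma \ref{lem:rank} uses an approximate form of a standard fact about locally linearly dependent operators, see \cite{BS99}.
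\end{remark}

\subsection{Outline of the paper}

Notation and the results on Hall--Littlewood functions that we quote are collected in \S\ref{sec:prelim}. Central measures on composition series are defined in \S\ref{sec:central}. The two counting estimates are proved in \S\ref{sec:counting}. In \S\ref{sec:proof} we prove a general Law of Large Numbers and deduce from it the statements above.

\section{Preliminaries}\label{sec:prelim}

\subsection{Rings and modules}\label{sub:setting}

From now on $R$ is a ring with Jacobson radical $J$ such that all $R/J^L$ are finite, $R=\varprojlim R/J^L$, and
\[
R/J=F_1\times\ldots\times F_p
\]
is a product of finite fields. The algebra $\F_q\langle\!\langle x_1,\ldots,x_d\rangle\!\rangle$ of noncommutative power series is an example. Every finite ring is Morita equivalent to a finite ring of this form.

Put $q_a=\#F_a$ and $\ell_a=\log q_a$, and let $\m_a$ be the kernel of $R\to F_a$. The simple modules are $S_a=R/\m_a$. A module killed by $\m_a$ is a vector space over $F_a$.

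All \emph{modules} are finite left $R$-modules. We write $|M|$ for the composition length, $\#M$ for the cardinality, and $f(M)$ for the number of composition series. A module of length $n$ is killed by $J^n$. So there are finitely many classes of each length, and \eqref{Hall} defines $\Hall(R)$. With $u_1:=\sum_au_{S_a}$ we have
\begin{equation}\label{power}
u_1^n=\sum_{|M|=n}f(M)\,u_M .
\end{equation}

All \emph{ideals} are two-sided. An ideal is \emph{open} if it contains a power of $J$. An ideal $I$ defines two submodules of $M$, namely $IM$ and $M[I]:=\{v\in M\colon Iv=0\}$. The functor $M\mapsto M/IM$ is right exact and $M\mapsto M[I]$ is left exact. Hence, for any submodule $L\subseteq M$,
\begin{equation}\label{subadd}
|IM|\ge|IL|+|I(M/L)|,\qquad |M[I]|\le|L[I]|+|(M/L)[I]| .
\end{equation}

\subsection{Hall--Littlewood specializations}\label{sub:HL}

Let $\Sym=\R[p_1,p_2,\ldots]$ be the algebra of symmetric functions. Fix $0<t<1$, and let $P_\la$ be the Hall--Littlewood basis \cite[III]{Mac95}. For summable nonincreasing sequences $\al,\be$ of nonnegative numbers and $\ga\ge0$, denote by $P_\la(\al;\be;\ga\mid t)$ the image of $P_\la$ under
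\begin{equation}\label{spec}
p_1\mapsto\sum_i\al_i+\sum_i\be_i+\ga,\qquad
p_r\mapsto\sum_i\al_i^r+(-1)^{r-1}\frac{(1-t)^r}{1-t^r}\sum_i\be_i^r\quad(r\ge2).
\end{equation}
If $\be_{k+1}=0$, then $P_\la(0;\be;0\mid t)=0$ whenever $\la_1>k$. Indeed, by duality \cite[VI.5]{Mac95} this number is a multiple of a Macdonald polynomial in $k$ variables indexed by the transposed partition $\la'$.

\begin{theorem}\label{thm:quoted}
\begin{enumerate}[\rm(1)]
\item {\rm(Matveev \cite[Theorem 1.4]{Mat19})} The homomorphisms $\Sym\to\R$ that are nonnegative on all $P_\la$ are exactly the maps \eqref{spec}.
\item {\rm(Gorin \cite[Theorem 1.1]{Gor26}; Bufetov--Petrov \cite{BP15} for $\ga=0$)} Write $p_1^n=\sum_\la D(\la)P_\la$, and suppose that \eqref{spec} sends $p_1$ to $1$. If a partition $\la$ of $n$ is chosen with probability $D(\la)P_\la(\al;\be;\ga\mid t)$, then $\la'_i/n\to\be_i$ in probability for each $i$.
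\end{enumerate}
\end{theorem}

\subsection{Chain rings}

A \emph{chain ring} is a local ring $O$ as in \S\ref{sub:setting} whose maximal ideal is $O\pi=\pi O$ for some $\pi$. Its open ideals are the $\pi^iO$. Let $k\le\infty$ be its length, $q$ the size of its residue field, and $t=q^{-1}$. Every $O$-module is isomorphic to $M(\la)=\bigoplus_iO/\pi^{\la_i}O$ for a unique partition $\la$ with $\la_1\le k$, called its \emph{type} \cite{Kot35}. We have $\la'_i=|\pi^{i-1}M(\la)/\pi^iM(\la)|$.

\begin{lemma}\label{lem:chain}
The linear map $\Sym\to\Hall(O)$ that sends $t^{n(\la)}P_\la$ to $u_{M(\la)}$ if $\la_1\le k$, and to $0$ otherwise, is an algebra homomorphism.
\end{lemma}

\begin{proof}
For $\F_q[[x]]$ this is \cite[III.(3.4)]{Mac95}. The case of $\F_q[x]/(x^k)$ follows, since the modules killed by $x^k$ are closed under submodules and quotients.

For general $O$, a semisimple submodule $L$ of $M=M(\la)$ is a subspace of $M[\pi O]$. The type of $M/L$ is determined by $\la$ and the dimensions of $L\cap\pi^iM$. The subspaces $M[\pi O]\cap\pi^iM$ form a flag with dimensions $\la'_{i+1}$. Therefore the matrices of right multiplication by the elements $u_{M(1^r)}$ depend only on $q$ and $k$. As the functions $P_{(1^r)}$ generate $\Sym$, the claim follows.
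\end{proof}

\section{Central measures on composition series}\label{sec:central}

\subsection{Definition and first properties}\label{sub:series}

Let $\Omega_n$ be the finite set of isomorphism classes of composition series $0=M_0\subset M_1\subset\ldots\subset M_n$. Forgetting the last term gives a map $\Omega_{n+1}\to\Omega_n$. Let $\Omega=\varprojlim\Omega_n$. The \emph{shift} $T\colon\Omega\to\Omega$ replaces $(M_n)_{n\ge0}$ by $(M_{n+1}/M_1)_{n\ge0}$.

\begin{definition}
A probability measure on $\Omega$ is \emph{central} if there is a function $\chi\ge0$ on isomorphism classes of modules with the following property. For each $n$, the marginal on $\Omega_n$ is obtained by taking one module $M$ in each class of length $n$ and giving weight $\chi(M)$ to each of its composition series. The measure is \emph{stationary} if it is $T$-invariant.
\end{definition}

In other words, given the class of $M_n$, its composition series is uniformly random. The class $M$ has probability $f(M)\chi(M)$. Extend $\chi$ linearly to $\Hall(R)$. Consistency of the marginals then says that
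\begin{equation}\label{harmonic}
\chi(1)=1,\qquad \chi(u_1u)=\chi(u)\quad\text{for all }u\in\Hall(R).
\end{equation}

\begin{lemma}\label{lem:basic}
\begin{enumerate}[\rm(1)]
\item A normalized nonnegative specialization of $\Hall(R)$ defines an ergodic stationary central measure.
\item Almost all ergodic components of a stationary central measure are central.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\xi\in\Omega_m$ and $\eta\in\Omega_n$ with underlying modules $A$ and $B$. Let $f_\xi$ and $f_\eta$ be the numbers of composition series of $A$ and $B$ in these classes. The total weight of the series of length $m+n$ that induce $\xi$ on $M_m$ and $\eta$ on $M_{m+n}/M_m$ is
\begin{equation}\label{joint}
f_\xi f_\eta\,\chi(u_Bu_A).
\end{equation}

(1) If $\chi$ is multiplicative, \eqref{joint} factorizes. By \eqref{power}, the weights on each $\Omega_n$ add up to $1$. So they are consistent and stationary, and the first $m$ steps of $\omega\in\Omega$ are independent of $T^m\omega$. In particular, the shift is mixing.

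(2) By \eqref{joint} with $n\to\infty$, the composition series of $M_m$ is uniform given both the class of $M_m$ and $T^m\omega$. Every invariant event is determined by $T^m\omega$. Hence centrality survives conditioning on the invariant $\sigma$-algebra.
\end{proof}

\subsection{Tuples of matrices}\label{sub:dictionary}

Let $R=\F_q\langle\!\langle x_1,\ldots,x_d\rangle\!\rangle$, and let $B_n\subset GL(n,\F_q)$ be the upper triangular subgroup. A tuple of strictly upper triangular matrices makes $\F_q^n$ into a module $M$ for which the coordinate flag is a composition series. This identifies $\Omega_n$ with the set of $B_n$-orbits of tuples.

Each composition series of $M$ has $\#B_n$ adapted bases, and two bases give the same tuple exactly when they differ by an automorphism of $M$. So the orbit $\xi\in\Omega_n$ contains $f_\xi\,\#B_n/\#\Aut M$ tuples. Moreover, the two diagonal blocks of a uniformly random point of a $B_{m+n}$-orbit are independent and uniform on their orbits.

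It follows that central measures on $\Omega$ correspond bijectively to central measures in the sense of Definition \ref{def:central}, and that the correspondence respects stationarity. Ergodicity on $\n^d$ implies ergodicity on its factor $\Omega$. A normalized nonnegative specialization gives a measure on $\n^d$ with independent diagonal blocks, which is therefore ergodic. For $d=1$, Lemma \ref{lem:chain} and \eqref{spec} produce in this way the measures $\rho^{\al;\be;\ga}$.

\subsection{Products of chain rings}

Let $O=\prod_aO_a$ be a finite product of chain rings, of lengths $k_a\le\infty$. An $O$-module is described by a tuple of partitions $(\la^a)$.

\begin{proposition}\label{prop:identify}
Let $\be^a_1\ge\be^a_2\ge\ldots\ge0$, where $\be^a_i=0$ for $i>k_a$ and $\sum_{a,i}\be^a_i=1$. Then \eqref{Kerov} is a normalized nonnegative specialization of $\Hall(O)$. The corresponding measure is the only central measure for $O$ under which the types $\la^a(n)$ of $M_n$ satisfy
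\begin{equation}\label{columns}
\la^a(n)'_i/n\to\be^a_i\quad\text{in probability, for all }a,i.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:chain}, $\Hall(O)=\bigotimes_a\Hall(O_a)$ is a quotient of $\mathcal A=\bigotimes_a\Sym$. The right-hand side of \eqref{Kerov} defines a homomorphism on $\mathcal A$ that vanishes on the kernel. This proves the first claim.

Now take any central measure. Its function $\chi$ pulls back to a functional on $\mathcal A$ that is nonnegative on the basis $\bigotimes_aP_{\la^a}$ and satisfies \eqref{harmonic}. The algebra $\mathcal A$ is commutative. Its structure constants in this basis are nonnegative, and every basis element occurs in a power of $u_1$. Under these conditions, the Vershik--Kerov ring theorem states that the extreme points of the compact convex set of such functionals are the multiplicative ones, see \cite[\S8.7]{GO06}. By Choquet's theorem and Theorem \ref{thm:quoted}(1), $\chi$ is a mixture of tensor products of maps \eqref{spec}, with parameters $(\tilde\al^a;\tilde\be^a;\tilde\ga^a)$ of total sum $1$.

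For one such tensor product, the sizes $|\la^a(n)|$ have a multinomial distribution. Given the sizes, the partitions are distributed as in Theorem \ref{thm:quoted}(2), with normalized parameters. Hence $\la^a(n)'_i/n\to\tilde\be^a_i$ in probability. Thus \eqref{columns} holds if and only if the mixing measure is concentrated on $\tilde\be^a_i=\be^a_i$. Since $\sum\be^a_i=1$, this also forces $\tilde\al^a=0$ and $\tilde\ga^a=0$.
\end{proof}

\subsection{An example with commuting matrices}\label{sub:node}

The next proposition is not used in the proofs of the main results. It shows that Theorem \ref{thm:rings} does not extend to all infinite rings, even commutative ones, and even if the parameters $\al$ and $\ga$ are allowed. The computation is modeled on Bridgeland's Hall algebra of two-periodic complexes \cite{Bri13}. The same pairs of matrices were enumerated in \cite{Hua23} and \cite{FG22}.

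\begin{proposition}
The Hall algebra of $\F_q[[x,y]]/(xy)$ has specializations that are strictly positive on all modules.
\end{proposition}

\begin{proof}
A module is a space $V$ with nilpotent operators $X,Y$ such that $XY=YX=0$. It defines a two-periodic complex $\cdots\to V\xrightarrow{X}V\xrightarrow{Y}V\to\cdots$, whose homology in each degree has dimension $h=\dim V-\rank X-\rank Y$.

Let $A,B$ have dimensions $m,n$, and let $h(A)=k$, $h(B)=l$. An extension $M$ of $B$ by $A$ is given by the off-diagonal blocks of $X$ and $Y$. These blocks must form an odd cycle in the $\Hom$ complex between the two periodic complexes. Put $v_M=\#\Aut M\cdot u_M$. Counting bases as in \S\ref{sub:dictionary} gives $v_Bv_A=q^{-mn}\sum v_M$, with the sum over all odd cycles.

Split both complexes into their homology and contractible summands. Every summand has equal even and odd dimensions. Hence, in the contractible part of the $\Hom$ complex, the cycles make up half of the odd component, which has dimension $2mn-2kl$. The remaining odd cycles are the pairs of $k\times l$ matrices acting on homology. So there are $q^{mn+kl}$ odd cycles. If the two matrices have ranks $i$ and $j$, the long exact sequence gives $h(M)=k+l-i-j$.

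Thus the linear map $v_M\mapsto e_{h(M)}$ is a homomorphism onto an algebra with basis $e_0=1,e_1,e_2,\ldots$ and product $e_le_k=q^{kl}\E e_{k+l-i-j}$. Here $i,j$ are the ranks of two independent uniform $k\times l$ matrices. Taking $l=1$ and $\tilde e_k=q^{-k(k-1)/2}e_k$, we get
\[
e_1\tilde e_k=\tilde e_{k+1}+2(1-q^{-k})\,\tilde e_k+q(1-q^{-k})^2\,\tilde e_{k-1}.
\]
So this algebra is the polynomial ring in $e_1$. Send $e_1$ to any $z\ge2+2\sqrt q$. By induction, the images $z_k$ of $\tilde e_k$ satisfy $z_{k+1}\ge(z-2-\sqrt q)z_k\ge\sqrt q\,z_k>0$.
\end{proof}

After normalization we obtain an ergodic stationary central measure on pairs with $X_1X_2=X_2X_1=0$. It has independent diagonal blocks and full support, so neither matrix is a fixed power series in the other.

\section{Counting composition series and homomorphisms}\label{sec:counting}

\subsection{Chains of ideals}

\begin{definition}
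A \emph{step of type $(a,b)$} is a pair of open ideals $K\supseteq I$ such that $\m_aK+K\m_b\subseteq I$. A \emph{chain} is a sequence $R=I_0\supseteq I_1\supseteq\ldots$ such that each pair $I_{k-1}\supseteq I_k$ is a step, of some type $(a_k,b_k)$, and each power of $J$ contains some $I_k$.
\end{definition}

If $K/I$ is a simple bimodule, then it is killed by $J$ on both sides, and so $K\supseteq I$ is a step. Therefore any finite decreasing sequence of open ideals can be refined and continued to a chain. Pairs that are already steps need not be refined.

Let $K\supseteq I$ be a step of type $(a,b)$, and let $M$ be a module. Then $KM/IM$ is killed by $\m_a$, and $M[I]/M[K]$ is killed by $\m_b$. Put
\[
r(M):=\dim_{F_a}KM/IM,\qquad s(M):=\dim_{F_b}M[I]/M[K].
\]
Let $g(M)$ be the least number of vectors $v_1,\ldots,v_g\in M$ such that
\begin{equation}\label{gen}
KM=IM+Kv_1+\ldots+Kv_g .
\end{equation}
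Choosing the vectors one at a time shows that $g(M)\le r(M)$. For the $k$th step of a chain we write $r_k,s_k,g_k$. Note that $\sum_kr_k(M)=\sum_ks_k(M)=|M|$.

\subsection{The two estimates}

\begin{lemma}\label{lem:lower}
If $M$ has a filtration by submodules with successive quotients $S_{a_k}^{d_k}$, then
\[
2\log f(M)\ge\sum_kd_k(d_k-1)\ell_{a_k}.
\]
\end{lemma}

\begin{proof}
Any choice of complete flags in the quotients gives a composition series, and $\F_q^d$ has at least $q^{d(d-1)/2}$ complete flags.
\end{proof}

\begin{proposition}\label{prop:upper}
For every chain and all modules $A,B$,
\[
\log\#\Hom_R(A,B)\le\sum_{k\ge1}\min\big(g_k(A)\ell_{b_k},\ r_k(A)\ell_{a_k}\big)\,s_k(B).
\]
\end{proposition}

\begin{proof}
The groups $\Hom_R(A,B[I_k])$ increase from $0$ to $\Hom_R(A,B)$. So it suffices to take one step $K\supseteq I$ of type $(a,b)$ and to bound the index of $\Hom_R(A,B[K])$ in $\Hom_R(A,B[I])$ by each of the numbers $q_b^{g(A)s(B)}$ and $q_a^{r(A)s(B)}$. Let $\varphi\in\Hom_R(A,B[I])$.

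For the first bound, choose $v_1,\ldots,v_g\in A$ as in \eqref{gen}. If all $\varphi(v_j)$ lie in $B[K]$, then
\[
K\varphi(A)=\varphi(KA)=I\varphi(A)+\sum_jK\varphi(v_j)=0,
\]
that is, $\varphi(A)\subseteq B[K]$. Hence the quotient group embeds into $(B[I]/B[K])^{g(A)}$.

For the second bound, note that $W=K\cdot B[I]$ is a vector space over $F_a$. For a linear functional $\xi$ on $W$, the set $\{v\in B[I]\colon\xi(Kv)=0\}$ is a submodule, because $K$ is a right ideal. The intersection of all these submodules is $B[K]$. Since $B[I]/B[K]$ has length $s(B)$, some $s(B)$ functionals $\xi_j$ already give this intersection. Now $\varphi$ induces a linear map $KA/IA\to W$. If its compositions with all $\xi_j$ vanish, then $\varphi(A)\subseteq B[K]$. Hence the quotient group embeds into $\Hom_{F_a}(KA/IA,F_a^{s(B)})$.
\end{proof}

\begin{remark}\label{rmk:End}
Take $A=B=M$, and apply Lemma \ref{lem:lower} to the filtrations $(I_kM)$ and $(M[I_k])$. This gives $\log\#\End M\le2\log f(M)+|M|\max_a\ell_a$ for every module $M$.
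\end{remark}

\section{Proof of the Law of Large Numbers}\label{sec:proof}

In this section $R$ is as in \S\ref{sub:setting}, and $(M_n)$ is distributed according to a fixed ergodic stationary central measure. The results of the Introduction will follow from the next theorem.

\begin{theorem}\label{thm:main}
There is an ideal $N$ such that $R/N=\prod_aO_a$ is a (possibly empty) product of chain rings, of lengths $k_a\le\infty$, and there are numbers $\be^a_1\ge\be^a_2\ge\ldots\ge0$, with $\be^a_i>0$ exactly for $i\le k_a$ and $\sum_{a,i}\be^a_i\le1$, such that the following holds.
\begin{enumerate}[\rm(1)]
\item Let $I$ be an open ideal, and let $i_a$ be the length of $O_a/IO_a$. Then almost surely
\[
\lim_{n\to\infty}\frac{|M_n/IM_n|}{n}=\lim_{n\to\infty}\frac{|M_n[I]|}{n}=\sum_a\big(\be^a_1+\ldots+\be^a_{i_a}\big).
\]
\item If $\sum_{a,i}\be^a_i=1$, then $NM_n=0$ almost surely for all $n$, and the measure is given by \eqref{Kerov}.
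\end{enumerate}
\end{theorem}

\subsection{Strategy of the proof}

By \eqref{subadd} and Kingman's subadditive ergodic theorem \cite{Kin68}, for every open ideal $I$ the nonrandom limits
\[
\mu(I):=\lim_{n\to\infty}\frac{|M_n/IM_n|}{n},\qquad \mu^*(I):=\lim_{n\to\infty}\frac{|M_n[I]|}{n}
\]
exist almost surely. They also exist in mean, since the ratios are bounded.

In \S\ref{sub:entropy} we combine the estimates of \S\ref{sec:counting} and find that they are asymptotically equalities. In particular, $\mu=\mu^*$. In \S\ref{sub:saturated} we divide $R$ by the elements that act with sublinear rank. The equalities then exclude two independent arrows between a given pair of simple modules, and any arrow between different simple modules. What remains is a product of chain rings. In \S\ref{sub:completing} superadditivity turns sublinear rank into exact vanishing.

\subsection{The entropy estimate}\label{sub:entropy}

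Put $\Phi_n=\E\log f(M_n)$ and $c=\limsup_n2\Phi_n/n^2$. Given a chain, let
\[
\rr_k:=\mu(I_k)-\mu(I_{k-1})=\lim_{n\to\infty}\frac{r_k(M_n)}n,\qquad
\sss_k:=\mu^*(I_k)-\mu^*(I_{k-1})=\lim_{n\to\infty}\frac{s_k(M_n)}n .
\]
Each of these two sequences has sum at most $1$.

\begin{lemma}\label{lem:entropy}
For every chain and every $m\ge1$,
\[
c\le\frac1m\sum_k\sss_k\,\E\min\big(g_k(M_m)\ell_{b_k},\ r_k(M_m)\ell_{a_k}\big).
\]
\end{lemma}

\begin{proof}
Sample the class of $M_{m+n}$, take its fixed representative $M$, and choose a uniformly random composition series of $M$. The term $L=M_m$ is a random submodule of $M$ with
\[
\mathbb P(L\mid M)=\frac{f(L)f(M/L)}{f(M)}.
\]
By stationarity, the class of $M/L$ has the same distribution as that of $M_n$. So $\Phi_{m+n}-\Phi_m-\Phi_n$ is the conditional Shannon entropy $H(L\mid M)$.

Reveal first the isomorphism class of $L$, which takes at most $\#\Omega_m$ values. Given this class and $M$, there are at most $\#\Hom_R(L,M)$ possibilities for $L$. Therefore
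\[
\Phi_{m+n}-\Phi_n\le\Phi_m+\log\#\Omega_m+\E\log\#\Hom_R(M_m,M_{m+n}).
\]
Apply Proposition \ref{prop:upper}, keeping $m$ fixed. Only finitely many $k$ contribute, because $J^mM_m=0$. For each of them the minimum is bounded, and $s_k(M_{m+n})/n\to\sss_k$ in mean. Thus $\Phi_{m+n}-\Phi_n\le Cn+o(n)$, where $C$ is the sum over $k$ in the statement. Adding these inequalities along progressions with difference $m$ gives $\Phi_n\le Cn^2/(2m)+o(n^2)$.
\end{proof}

\begin{proposition}\label{prop:equality}
\begin{enumerate}[\rm(1)]
\item We have $\mu(I)=\mu^*(I)$ for every open ideal $I$.
\item We have $c=\sum_k\rr_k^2\ell_{a_k}$ for every chain.
\item We have $\E\big(r(M_n)-g(M_n)\big)=o(n)$ for every step.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a chain. Lemma \ref{lem:lower}, applied to the filtrations $(I_kM_n)$ and $(M_n[I_k])$, and Fatou's lemma give
\[
c\ge\sum_k\rr_k^2\ell_{a_k},\qquad c\ge\sum_k\sss_k^2\ell_{b_k}.
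\]
In Lemma \ref{lem:entropy}, use $g_k\le r_k$ and let $m\to\infty$. Dominated convergence applies, since $r_k(M_m)/m\le1$ and $\sum_k\sss_k\le1$. We see that $c$ is finite and that
\begin{equation}\label{sandwich}
c\le\sum_k\rr_k\sss_k\min(\ell_{a_k},\ell_{b_k})\le\frac12\sum_k\big(\rr_k^2\ell_{a_k}+\sss_k^2\ell_{b_k}\big)\le c .
\end{equation}
The middle inequality holds term by term, so it is an equality term by term. This means that $\rr_k=\sss_k$ for all $k$, and that $\ell_{a_k}=\ell_{b_k}$ whenever $\rr_k>0$. Claim (2) follows. So does (1), because every open ideal belongs to a chain.

For (3), make the given step the $k$th step of a chain. There is nothing to prove if $\rr_k=0$. Let $\rr_k>0$, and suppose that $\E g_k(M_m)/m\to\theta<\rr_k$ along a subsequence. Pass to the limit in Lemma \ref{lem:entropy} along this subsequence. The $k$th term of the first sum in \eqref{sandwich} is then replaced by the strictly smaller number $\theta\sss_k\ell_{b_k}$. This gives $c<c$, a contradiction.
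\end{proof}

\subsection{Saturated ideals}\label{sub:saturated}

By Proposition \ref{prop:equality}(1), for open ideals $K\supseteq I$ we have almost surely
\begin{equation}\label{two_sides}
\mu(I)-\mu(K)=\lim_{n\to\infty}\frac{|KM_n/IM_n|}n=\lim_{n\to\infty}\frac{|M_n[I]/M_n[K]|}n .
\end{equation}
Call $K$ \emph{negligible over $I$} if this number is zero. The first limit shows that a sum of two ideals negligible over $I$ is negligible over $I$. As $R/I$ is finite, there is a largest such ideal, denoted $\overline I$. The same limit shows that if $K$ is negligible over $I$ and $I'\supseteq I$, then $K+I'$ is negligible over $I'$.

An open ideal $I$ is \emph{saturated} if $\overline I=I$, that is, if $\mu(K)<\mu(I)$ for all $K\supsetneq I$. Every ideal of the form $\overline I$ is saturated.

\begin{lemma}\label{lem:rank}
If $I$ is saturated and $K\supseteq I$ is a step of type $(a,b)$, then $K/I$ has dimension at most $1$ as a left vector space over $F_a$.
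\end{lemma}

\begin{proof}
Let $D$ be this dimension. Suppose that $z_1,z_2\in K/I$ are linearly independent. Take any module $M$ and put $W=KM/IM$. Each $v\in M$ gives a linear map $z\mapsto zv$ from $K/I$ to $W$. Let $W_v$ be its image.

Choose vectors $v_1,v_2,\ldots$, for as long as possible, so that each $W_{v_j}$ raises the dimension of the sum of the previous ones by at least $2$. Suppose the process stops after $m$ vectors, with sum $W'$. Then $2m\le\dim W'\le Dm$. Adding at most $r(M)-\dim W'$ further vectors we reach all of $W$. Hence $g(M)\le r(M)-m$, and so
\[
\dim W'\le D\big(r(M)-g(M)\big).
\]

Since the process has stopped, $z_1v$ and $z_2v$ are linearly dependent modulo $W'$ for every $v\in M$. So $M$ is the union of the additive subgroups $\{v\colon zv\in W'\}$, where $z$ runs over representatives of the $q_a+1$ lines in the span of $z_1,z_2$. One of these subgroups has index at most $q_a+1$. For the corresponding $z$, the image of $zM$ in $W/W'$ has at most $q_a+1$ elements, and so it spans a subspace of dimension at most $q_a$.

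Put $K_z=I+RzR$. The space $K_zM/IM$ is spanned by $zM$. We have shown that every module satisfies
\[
\min_{0\ne z\in K/I}|K_zM/IM|\le D\big(r(M)-g(M)\big)+q_a .
\]
Take $M=M_n$, divide by $n$, and take expectations. By Proposition \ref{prop:equality}(3), the minimum of $\mu(I)-\mu(K_z)$ over the finitely many $z\ne0$ is zero. This contradicts the saturation of $I$.
\end{proof}

\begin{lemma}\label{lem:up}
Every ideal that contains a saturated ideal is saturated.
\end{lemma}

\begin{proof}
By induction it suffices to treat $I_1\supset I$, where $I$ is saturated and $I_1/I$ is a simple bimodule. Let $(a,b)$ be the type of this step, and put $K=\overline{I_1}$. We show that $K\supseteq I$ is also a step of type $(a,b)$. Lemma \ref{lem:rank} then gives $K=I_1$. Write $M=M_n$. We use both limits in \eqref{two_sides}.

First, $KM/I_1M$ has length $o(n)$, so it is generated by $o(n)$ vectors $w_j$. Since $\m_aI_1\subseteq I$,
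\[
(I+\m_aK)M\subseteq IM+\sum_jRw_j .
\]
Each $Rw_j$ has length at most $|R/I|$ modulo $IM$. So $I+\m_aK$ is negligible over $I$, and therefore $\m_aK\subseteq I$.

Second, since $I_1\m_b\subseteq I$, every $x\in\m_b$ maps $M[I]$ into $M[I_1]$. It thus defines an additive map $M[I]\to M[I_1]/M[K]$, which depends only on $x$ modulo $I$. There are at most $\#(R/I)$ such maps, and their target has $e^{o(n)}$ elements. Their common kernel is $M[I+K\m_b]$. Hence $M[I]/M[I+K\m_b]$ has $e^{o(n)}$ elements, and its length is $o(n)$. So $I+K\m_b$ is negligible over $I$, and therefore $K\m_b\subseteq I$.
\end{proof}

\begin{proposition}\label{prop:principal}
If $I$ is saturated, then $R/I$ is a product of finite chain rings.
\end{proposition}

\begin{proof}
The quotient $(J+I)/(J^2+I)$ is a bimodule over $R/J$. So it is a direct sum of components $E_{ab}$, where $E_{ab}$ is killed by $\m_a$ on the left and by $\m_b$ on the right. The ideal $J^2+I$ is saturated by Lemma \ref{lem:up}. By Lemma \ref{lem:rank}, each $E_{ab}$ has at most $q_a$ elements.

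We claim that $E_{ab}=0$ for $a\ne b$. Suppose not. As $I$ kills $E_{ab}\ne0$ on both sides, it lies in the maximal ideals $\m_a$ and $\m_b$. Put
\[
I_1=\m_b,\qquad I_2=\m_a\cap\m_b,\qquad I_3=I+\m_a\m_b .
\]
The pairs in $R\supseteq I_1\supseteq I_2\supseteq I_3$ are steps of types $(b,b)$, $(a,a)$ and $(a,b)$. Continue them to a chain.

Clearly $I_1\ne I_2$. We also have $I_2\ne I_3$. To see this, lift the units of $F_a$ and $F_b$ to elements $e_a,e_b\in R$. Then $e_a\m_a\subseteq J$ and $\m_be_b\subseteq J$, so $e_aI_3e_b\subseteq I+J^2$. But $e_aI_2e_b$ contains $e_aJe_b$, which is not inside $I+J^2$ because $E_{ab}\ne0$.

The ideals $I_2$ and $I_3$ contain $I$, so they are saturated. Hence $\rr_2>0$ and $\rr_3>0$. On the other hand, $\m_aI_1\subseteq I_3$. Thus $I_1M_n/I_3M_n$ is a vector space over $F_a$, and we may omit the term $I_2M_n$ when applying Lemma \ref{lem:lower} to the filtration $(I_kM_n)$. This gives
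\[
c\ge\sum_k\rr_k^2\ell_{a_k}+2\rr_2\rr_3\ell_a ,
\]
contradicting Proposition \ref{prop:equality}(2). The claim is proved.

Let $A=R/I$, let $J_A$ be its radical, and write $1=\sum_ae_a$ with orthogonal idempotents of the finite ring $A$ lifting those of $A/J_A$. For $a\ne b$ we have $e_a(J_A^i/J_A^{i+1})e_b=0$ when $i=0$ or $1$. The same holds for all $i$, since $J_A^i/J_A^{i+1}$ is a quotient of the $i$th tensor power of $J_A/J_A^2$ over $A/J_A$. So $e_aAe_b=0$, and $A$ is the product of the local rings $e_aAe_a$. The maximal ideal of $e_aAe_a$ has at most $q_a$ elements modulo its square. By Nakayama's lemma, one element generates it both as a left and as a right ideal.
\end{proof}

\subsection{Completing the proof}\label{sub:completing}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $N_L=\overline{J^L}$. If $I\supseteq J^L$, then $I+N_L$ is negligible over $I$, and it is saturated by Lemma \ref{lem:up}. Hence $\overline I=I+N_L$. In particular, $N_L=N_{L+1}+J^L$.

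Let $N=\bigcap_LN_L$. By compactness of $R$ we have $N+J^L=N_L$ and $R/N=\varprojlim R/N_L$. By Proposition \ref{prop:principal}, each $R/N_L$ is a product of finite chain rings. It is the quotient of $R/N_{L+1}$ by the $L$th power of the radical. Therefore $R/N=\prod_aO_a$ is a product of chain rings. Let $\pi_a$ generate the maximal ideal of $O_a$. For every open ideal $I$ we have
\[
\overline I=I+N,\qquad \mu(I)=\mu(I+N).
\]

Let $I^a_i$ be the kernel of $R\to O_a/\pi_a^iO_a$, and define
\[
\be^a_i:=\mu(I^a_i)-\mu(I^a_{i-1}).
\]
This is the limit of $\la^a(n)'_i/n$, where $\la^a(n)$ are the types of the components of $M_n/NM_n$. So $\be^a_i$ is nonincreasing in $i$, and the total sum is at most $1$. The ideal $I^a_i$ contains $N_i$, so it is saturated. Thus $\be^a_i>0$ exactly when $I^a_i\ne I^a_{i-1}$, that is, when $i\le k_a$.

For an open ideal $I$ we have $R/(I+N)=\prod_aO_a/\pi_a^{i_a}O_a$. Hence $\mu(I)=\sum_a\mu(I^a_{i_a})$. Together with Proposition \ref{prop:equality}(1), this proves (1).

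Now suppose that $\sum\be^a_i=1$, so that $\mu(N_L)=\mu(J^L)\to1$ as $L\to\infty$. By \eqref{subadd} and stationarity, the sequence $n\mapsto\E|N_LM_n|$ is superadditive. So for every fixed $n$,
\[
\E|NM_n|\le\E|N_LM_n|\le n\lim_{m\to\infty}\frac{\E|N_LM_m|}{m}=n\big(1-\mu(N_L)\big).
\]
Letting $L\to\infty$ gives $NM_n=0$ almost surely. Our measure is therefore a central measure for $\prod_aO_a$, and it satisfies \eqref{columns}. Proposition \ref{prop:identify} proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:matrices}]
Apply Theorem \ref{thm:main} to $R=\F_q\langle\!\langle x_1,\ldots,x_d\rangle\!\rangle$, using \S\ref{sub:dictionary}. The ring $R/N$ is either zero or a chain ring that is an $\F_q$-algebra with residue field $\F_q$. So it is a quotient of $\F_q[[x]]$. If its radical is nonzero, choose $j$ so that $x_j$ generates the radical. Otherwise all $x_l$ lie in $N$, and we take $j=1$. In both cases there are series $G_l\in x\F_q[[x]]$, with $G_j=x$, such that $x_l-G_l(x_j)\in N$. If $R/N=0$, put $\be_i=0$ for all $i$.

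We have $K_i(n)=M_n[J^i]$ and $L_i(n)=J^iM_n$, which gives (1). The element $x_l-G_l(x_j)$ kills $M_n[J^i+N]$, and this subspace has codimension $o(n)$ in $M_n[J^i]$. This gives (2). Claim (3) is Theorem \ref{thm:main}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rings}]
A Morita equivalence preserves submodule lattices and isomorphism classes, and it matches the quotient rings. The rings Morita equivalent to a product of chain rings are the products of matrix rings over them. So we may assume that $R$ is as in \S\ref{sub:setting}.

By Proposition \ref{prop:identify}, the data $(N,\be)$ define a normalized nonnegative specialization of $\Hall(R/N)$. Its extension by zero is a specialization of $\Hall(R)$. Indeed, the modules killed by $N$ are closed under submodules and quotients, so $\Hall(R/N)$ is a quotient algebra of $\Hall(R)$. The data are determined by the specialization: by \eqref{columns} and $\be^a_{k_a}>0$, the ideal $N$ is the common annihilator of the modules with $\chi(M)>0$, and the $\be^a_i$ are the column frequencies.

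By Lemma \ref{lem:basic}(1), every normalized nonnegative specialization defines an ergodic stationary central measure. Finally, take any such measure. The zero ideal of a finite ring is open, and Theorem \ref{thm:main}(1) with $I=0$ gives $\sum\be^a_i=1$. By Theorem \ref{thm:main}(2), the measure comes from some data $(N,\be)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:univ}]
Suppose that the statement fails along a sequence of modules of lengths $n\to\infty$. For each $l$, consider the distribution on $\Omega_l$ of the series induced on $M_{m+l}/M_m$, with $m$ uniform in $\{0,\ldots,n-l\}$. Pass to a subsequence along which these distributions converge for all $l$.

Changing $l$ by one, or shifting $m$ by one, changes the distribution of $m$ by $O(1/n)$ in total variation. So the limits are the marginals of a stationary measure on $\Omega$. Given $M_m$ and $M_{m+l}$, the terms between them form a uniformly random composition series of $M_{m+l}/M_m$. So this measure is central. By Lemma \ref{lem:basic}(2) and Theorem \ref{thm:rings}, it is a mixture of Kerov measures. For $l=k$ this contradicts the choice of the sequence.
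\end{proof}

\begin{thebibliography}{GKV14}

\bibitem[Bor99]{Bor99} A.~Borodin, \emph{The law of large numbers and the central limit theorem for the Jordan normal form of large triangular matrices over a finite field}, J. Math. Sci. \textbf{96} (1999), 3455--3471.

\bibitem[B\v S99]{BS99} M.~Bre\v sar and P.~\v Semrl, \emph{On locally linearly dependent operators and derivations}, Trans. Amer. Math. Soc. \textbf{351} (1999), 1257--1275.

\bibitem[Bri13]{Bri13} T.~Bridgeland, \emph{Quantum groups via Hall algebras of complexes}, Ann. of Math. \textbf{177} (2013), 739--759.

\bibitem[BP15]{BP15} A.~Bufetov and L.~Petrov, \emph{Law of large numbers for infinite random matrices over a finite field}, Selecta Math. \textbf{21} (2015), 1271--1338, arXiv:1402.1772.

\bibitem[CO22]{CO22} C.~Cuenca and G.~Olshanski, \emph{Infinite-dimensional groups over finite fields and Hall--Littlewood symmetric functions}, Adv. Math. \textbf{395} (2022), 108087, arXiv:2102.01947.

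\bibitem[FG22]{FG22} J.~Fulman and R.~Guralnick, \emph{Cohen Lenstra partitions and mutually annihilating matrices over a finite field}, Linear Algebra Appl. \textbf{645} (2022), 1--8, arXiv:2111.09433.

\bibitem[GP69]{GP69} I.~Gelfand and V.~Ponomarev, \emph{Remarks on the classification of a pair of commuting linear transformations in a finite-dimensional space}, Funct. Anal. Appl. \textbf{3} (1969), 325--326.

\bibitem[GO06]{GO06} A.~Gnedin and G.~Olshanski, \emph{Coherent permutations with descent statistic and the boundary problem for the graph of zigzag diagrams}, Int. Math. Res. Not. (2006), Art. ID 51968.

\bibitem[Gor26]{Gor26} V.~Gorin, \emph{A law of large numbers for Macdonald coherent measures}, 2026, arXiv:2609.14217.

\bibitem[GKV14]{GKV14} V.~Gorin, S.~Kerov, and A.~Vershik, \emph{Finite traces and representations of the group of infinite matrices over a finite field}, Adv. Math. \textbf{254} (2014), 331--395, arXiv:1209.4945.

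\bibitem[Hua23]{Hua23} Y.~Huang, \emph{Mutually annihilating matrices, and a Cohen--Lenstra series for the nodal singularity}, J. Algebra \textbf{619} (2023), 26--50, arXiv:2110.15566.

\bibitem[KV83]{KV83} V.~Kaimanovich and A.~Vershik, \emph{Random walks on discrete groups: boundary and entropy}, Ann. Probab. \textbf{11} (1983), 457--490.

\bibitem[Ker92]{Ker92} S.~Kerov, \emph{Generalized Hall--Littlewood symmetric functions and orthogonal polynomials}, Adv. Soviet Math. \textbf{9} (1992), 67--94.

\bibitem[Kin68]{Kin68} J.~F.~C. Kingman, \emph{The ergodic theory of subadditive stochastic processes}, J. Roy. Statist. Soc. Ser. B \textbf{30} (1968), 499--510.

\bibitem[K\"ot35]{Kot35} G.~K\"othe, \emph{Verallgemeinerte Abelsche Gruppen mit hyperkomplexem Operatorenring}, Math. Z. \textbf{39} (1935), 31--44.

\bibitem[Mac95]{Mac95} I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

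\bibitem[Mat19]{Mat19} K.~Matveev, \emph{Macdonald-positive specializations of the algebra of symmetric functions: proof of the Kerov conjecture}, Ann. of Math. \textbf{189} (2019), 277--316, arXiv:1711.06939.

\bibitem[Rin90]{Rin90} C.~M. Ringel, \emph{Hall algebras}, Banach Center Publ. \textbf{26} (1990), 433--447.

\bibitem[Spa76]{Spa76} N.~Spaltenstein, \emph{The fixed point set of a unipotent transformation on the flag manifold}, Indag. Math. \textbf{38} (1976), 452--456.

\bibitem[VK07]{VK07} A.~Vershik and S.~Kerov, \emph{Four drafts on the representation theory of the group of infinite matrices over a finite field}, J. Math. Sci. \textbf{147} (2007), 7129--7144, arXiv:0705.3605.

\end{thebibliography}

\end{document}
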